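\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lwf}{\mathrm{LWF}}
\newcommand{\lf}{\mathrm{LF}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Short Analysis of Longest Wait First for Broadcast Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Longest Wait First (LWF) is the online broadcast scheduling rule that always
transmits the page whose outstanding requests have waited longest in total.
Chekuri, Im and Moseley showed that, for average flow time with unit-sized
pages, it is $O(1/\eps^2)$-competitive with speed $4+\eps$ and
$O(1/\eps^3)$-competitive with speed $3.4+\eps$. We give a shorter, elementary
proof of stronger statements.
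\begin{itemize}
\item LWF is $O(1/\eps)$-competitive with speed $4+\eps$, and
$O(1/\eps^4)$-competitive with speed $2+\eps$. In particular its ratio is an
absolute constant at all speeds of at least $3.4$. Speed $2$ is the threshold
that those authors conjectured.
\item The same bounds hold for the extension of LWF to average delay factor. A
few more lines recover their $O(k)$-speed $O(k)$-competitive bound for $L_k$
norms.
\end{itemize}
\end{abstract}

\section{Introduction}

In pull-based broadcast scheduling, a server holds a set of unit-sized pages and
receives requests for them over time. One transmission of a page satisfies every
request that is waiting for it. No deterministic online algorithm has a constant
competitive ratio for average flow time \cite{KPV}, so it is customary to give
the algorithm a faster server than the adversary \cite{KP}. The greedy rule
\emph{Longest Wait First} ($\lwf$) does well in experiments \cite{AF}, but its
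worst case has been hard to analyze.

Edmonds and Pruhs \cite{EP} proved that $\lwf$ is $O(1)$-competitive with speed
$6$, and that it is not with any speed below $(1+\sqrt5)/2$. Chekuri, Im and
Moseley \cite{CIM} gave the simplest analysis that we know of. They reach speed
$4+\eps$ using a fractional form of Hall's theorem and a lemma on unions of
intervals. For their main bound, ratio $O(1/\eps^3)$ with speed $3.4+\eps$, they
add two types of events, bridge events, a further covering lemma and two separate
coverings. (The details in \cite{CIM} are for speeds $5$ and $4$.) They also
announce, without proofs, that speed $2.777+\eps$ suffices and that speed
$2-\eps$ does not, and they conjecture that $2$ is the true threshold.

\medskip
\noindent{\bf Results:} We prove the following from first principles.
\begin{itemize}
\item With any speed $s>4$, $\lwf$ is $\frac{2s}{s-4}$-competitive for average
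flow time (Theorem~\ref{thm:four}). At speed $5$ this gives $10$, where
\cite{CIM} has $90$.
\item With any speed $s>2$, $\lwf$ is $K^3(K+1)$-competitive, where
$K=\lceil 4s/(s-2)\rceil$ (Theorem~\ref{thm:two}). Since $K\le10$ for
$s\ge3.4$, this contains the main theorem of \cite{CIM}. It also proves the
upper bound that they conjectured.
\item The generalization $\lf$ of $\lwf$ from \cite{CIM} has the same two
guarantees for average delay factor, and is $3(k+1)$-speed $O(k)$-competitive
for the $L_k$ norm of delay factor or flow time (Section~\ref{sec:general}).
\end{itemize}
The whole proof of Theorem~\ref{thm:two} consists of Lemmas~\ref{lem:window}
and~\ref{lem:greedy} and Section~\ref{sec:two}.

\medskip
\noindent{\bf Notation and Formal Definitions:} We use the discrete time model
of \cite{CIM}. There are finitely many requests, and request $r$ arrives at an
integer time $a_r\ge0$. A broadcast at time $t$ satisfies all outstanding
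requests for its page; a request is \emph{outstanding} if it arrived strictly
before $t$ and has not yet been satisfied. The \emph{flow time} of a request is
the time from its arrival until it is satisfied, so it is at least $1$.

A fixed optimal schedule $\opt$ makes at most one broadcast at each integer
time. An algorithm with real speed $s\ge1$ makes its $i$th broadcast,
$i=1,2,\dots$, at time
\[
t_i=\lceil i/s\rceil .
\]
For integer $s$ this means $s$ broadcasts per time step. Evenly spaced
broadcasts can be used instead (Remark~\ref{rem:even}). For its $i$th broadcast,
$\lwf$ picks a page maximizing $\sum_r(t_i-a_r)$, summed over the outstanding
requests for that page. Ties are broken arbitrarily, and the broadcast is empty
if nothing is outstanding. We also write $\lwf$ and $\opt$ for the total flow
times of the two schedules. An algorithm is $c$-competitive if its objective
value is always at most $c$ times the optimum.

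\medskip
\noindent{\bf Related Work:} Algorithms other than $\lwf$, designed with $\eps$
as a parameter, are $O(1)$-competitive with speed $1+\eps$. This was shown for
average flow time by Im and Moseley \cite{IM} and by Bansal, Krishnaswamy and
Nagarajan \cite{BKN}, and for $L_k$ norms of flow time with fixed $k$ by
Edmonds, Im and Moseley \cite{EIM}. These results give no bound for $\lwf$
itself.

\subsection{Overview of Analysis}

The plan of charging most of the cost of $\lwf$ to a fraction of itself, and the
``self-chargeable'' remainder to $\opt$, is due to Edmonds and Pruhs \cite{EP}.
We also follow \cite{EP,CIM} in marking a broadcast of $\lwf$ by the last
earlier time at which $\opt$ served some of its requests. These marks are
distinct. The division into early and late requests is adapted from \cite{CIM}.

We depart from that work in two places. First, we construct all charges
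greedily, in decreasing order of the marks, as is usual when matching intervals
to points \cite{Glover}. This replaces Hall's theorem and the covering lemmas,
and by itself gives speed $4+\eps$.

Second, view the total wait of the early requests of broadcast $i$ as a line of
slope $n_i$, the number of these requests. The line stays below the wait of
whatever page $\lwf$ transmits. Follow it backward in time toward its mark, and
change lines on passing a broadcast with a smaller slope. Passing broadcast $j$
then loses height at most $\min(n_i,n_j)/s$, up to small errors. The heights at
the marks sum to at most $\lwf/s$. By counting overlapping pairs, so do the
losses. Hence any $s>2$ works. The walk can be seen as a many-step version of
the bridge events of \cite{CIM}, with the pair count taking the place of their
case analysis.

\subsection{Preliminaries}

We identify the broadcasts of the algorithm with their indices. Let $B_i$ be the
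set of requests satisfied by broadcast $i$, and let $F_i$ and $F_i^*$ be the
total flow times of $B_i$ under $\lwf$ and $\opt$. Thus $\lwf=\sum_iF_i$ and
$\opt=\sum_iF_i^*$. A request in $B_i$ is \emph{early} if $\opt$ satisfies it
before time $t_i$, and \emph{late} otherwise. A late request costs $\lwf$ no
more than it costs $\opt$.

Let $n_i$ be the number of early requests in $B_i$, and let $D=\{i:n_i>0\}$.
Then $F_i\le F_i^*$ for $i\notin D$. For $i\in D$, let $o_i<t_i$ be the last
time at which $\opt$ satisfies an early request of $B_i$. Define
\[
L_i=t_i-o_i+1\ge2,\qquad
W_i=\{j\le i: t_j\ge o_i\}=\{j: s(o_i-1)<j\le i\}.
\]
We call $W_i$ the \emph{window} of $i$.

\begin{lemma}\label{lem:window}
The times $o_i$ are distinct, and for each $i\in D$:
\begin{enumerate}
\item[(a)] $n_iL_i\le F_i$, and $i-j\le sL_i$ for all $j\in W_i$;
\item[(b)] at most $L_i$ broadcasts $h\in D$, including $i$ itself, have
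$o_h\ge o_i$ and $W_h\cap W_i\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h<i$ be in $D$. If they transmit different pages, then $o_h\ne o_i$ because
$\opt$ has speed $1$. If they transmit the same page, then all of $B_i$ arrives
at or after $t_h>o_h$, so $o_i>o_h$.

For (a), each early request of $B_i$ arrives by time $o_i-1$ and so waits at
least $L_i$. Also $i\le st_i$ and $j>s(o_i-1)$. For (b), if $j\in W_h\cap W_i$
then $o_h\le t_j\le t_i$. So $o_h$ is one of the $L_i$ integers in $[o_i,t_i]$.
\end{proof}

\section{Minimizing Average Flow Time}\label{sec:flow}

The next lemma is our only use of the rule that defines $\lwf$. Write
$x^+=\max(x,0)$.

\begin{lemma}\label{lem:greedy}
For all $j\le i$, we have $F_i\le F_i^*+F_j+n_i(i-j)/s$.
\end{lemma}

\begin{proof}
Since $t_i-t_j\le(i-j)/s+1$, an early request $r\in B_i$ has flow time at most
\[
(t_j-a_r)^+ +(i-j)/s+1 .
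\]
The requests of $B_i$ that arrive before $t_j$ are all for one page, and are
outstanding when $\lwf$ chooses broadcast $j$. Hence the terms $(t_j-a_r)^+$ sum
to at most $F_j$. The term $1$ is at most the flow time of $r$ under $\opt$.
Adding the late requests gives the lemma.
\end{proof}

\subsection{Analysis of $(4+\eps)$-Speed}\label{sec:four}

\begin{lemma}\label{lem:pair}
If $s\ge4$, each $i\in D$ can be assigned two broadcasts $j\in W_i$ with
$i-j<2L_i$, so that no broadcast is assigned twice.
\end{lemma}

\begin{proof}
Process $D$ in decreasing order of $o_i$. There are at least four broadcasts at
each of the times $o_i,\dots,t_i-1$, so $|W_i|\ge4(L_i-1)\ge2L_i$. When $i$ is
reached, at most $2(L_i-1)$ members of $W_i$ have been taken, by
Lemma~\ref{lem:window}(b). So two of its last $2L_i$ members are free.
\end{proof}

\begin{theorem}\label{thm:four}
If $s>4$, then $\lwf\le\frac{2s}{s-4}\,\opt$.
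\end{theorem}

\begin{proof}
Let $j,j'$ be assigned to $i\in D$. Averaging Lemma~\ref{lem:greedy} over them
and using $n_iL_i\le F_i$ gives
$F_i\le F_i^*+\frac12(F_j+F_{j'})+\frac2sF_i$. Together with $F_i\le F_i^*$ for
$i\notin D$, this sums to $\lwf\le\opt+(\frac12+\frac2s)\lwf$.
\end{proof}

\subsection{Analysis of $(2+\eps)$-Speed}\label{sec:two}

Let $s>2$ and $K=\lceil4s/(s-2)\rceil$. Call broadcast $i$
\emph{self-chargeable} if $F_i\le K^2F_i^*$. Let $S$ be the set of these
broadcasts and let $N\subseteq D$ be the set of all others. Write
$\lwf^S=\sum_{i\in S}F_i$ and $\lwf^N=\sum_{i\in N}F_i$, so that
$\lwf^S\le K^2\opt$. Our goal is the following bound.

\begin{lemma}\label{lem:main}
$(1-\frac3K)\,\lwf^N\le K\,\lwf^S+\frac2s\,\lwf$.
\end{lemma}

\begin{theorem}\label{thm:two}
If $s>2$, then $\lwf\le K^3(K+1)\,\opt$. In particular, $\lwf$ is
$(2+\eps)$-speed $O(1+1/\eps^4)$-competitive.
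\end{theorem}

\begin{proof}
Adding $(1-\frac3K)\lwf^S\le\lwf^S$ to Lemma~\ref{lem:main} gives
$(1-\frac3K-\frac2s)\lwf\le(K+1)K^2\opt$. The coefficient on the left is at
least $\frac1K$, since $1-\frac2s\ge\frac4K$.
\end{proof}

To prove Lemma~\ref{lem:main}, we first decide where each backward walk will
stop.

\begin{lemma}\label{lem:anchor}
There are \emph{anchors} $b_i\in W_i$, for $i\in N$, such that
$|S\cap(b_i,i]|\le L_i/K$ for every $i\in N$, and
\[
\sum_{i\in N}F_{b_i}\le K\,\lwf^S+\frac1s\,\lwf .
\]
\end{lemma}

\begin{proof}
Process $N$ in decreasing order of $o_i$. Let $b_i$ be the last member of
$S\cap W_i$ that has so far been chosen fewer than $K$ times. If there is none,
let $b_i$ be a member $j$ of $W_i$ with the smallest $F_j$. Either way, every
member of $S\cap(b_i,i]$ has already been chosen at least $K$ times. By
Lemma~\ref{lem:window}(b), at most $L_i$ earlier choices fell in $W_i$. This
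proves the first claim.

Anchors of the first kind contribute at most $K\,\lwf^S$ to the sum. For the
second kind, note that $\lceil sx\rceil\in W_i$ for all $x\in(o_i-1,o_i]$,
because $so_i\le s(t_i-1)<i$. So
$F_{b_i}\le\int_{o_i-1}^{o_i}F_{\lceil sx\rceil}\,dx$. As the $o_i$ are distinct
positive integers, these anchors contribute at most
$\int_0^\infty F_{\lceil sx\rceil}\,dx=\lwf/s$.
\end{proof}

\begin{lemma}\label{lem:walk}
For every $i\in N$,
\[
\Big(1-\frac3K\Big)F_i\le F_{b_i}+\frac1s\sum_{j\in N\cap W_i}\min(n_i,n_j).
\]
\end{lemma}

\begin{proof}
For $\ell=0,\dots,K$, put $\nu_\ell=\ell n_i/K$. Let $j_\ell$ be the last
$j\in N\cap(b_i,i]$ with $n_j\le\nu_\ell$, or $b_i$ if there is none. Then
$b_i=j_0\le j_1\le\dots\le j_K=i$. With $\theta=1-K^{-2}$, we have
\[
\theta F_{j_\ell}\le F_{j_{\ell-1}}+\nu_\ell\,(j_\ell-j_{\ell-1})/s
\qquad(1\le\ell\le K).
\]
This is trivial if $j_\ell=j_{\ell-1}$. Otherwise $j_\ell\in N$ and
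$n_{j_\ell}\le\nu_\ell$, and it follows from Lemma~\ref{lem:greedy} and
$F^*_{j_\ell}<F_{j_\ell}/K^2$. Multiply by $\theta^{\ell-1}\le1$ and sum over
$\ell$. Since $\theta^K\ge1-\frac1K$, we get
\[
\Big(1-\frac1K\Big)F_i\le
F_{b_i}+\frac1s\sum_{\ell=1}^K\ \sum_{j\in(j_{\ell-1},\,j_\ell]}\nu_\ell .
\]
Consider one term of the double sum. If $j\in N$, then $n_j>\nu_{\ell-1}$ by the
choice of $j_{\ell-1}$, so $\nu_\ell\le\min(n_i,n_j)+n_i/K$. There are at most
$sL_i$ such terms. If $j\in S$, we use $\nu_\ell\le n_i$. There are at most
$L_i/K$ such terms. So the double sum exceeds
$\sum_{j\in N\cap W_i}\min(n_i,n_j)$ by at most $(s+1)n_iL_i/K\le2sF_i/K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Consider the pairs $(i,j)$ with $i\in N$ and $j\in N\cap W_i$. Since $j\le i$,
no unordered pair occurs twice. Since $j\in W_i\cap W_j$, the two windows
intersect. Charge $\min(n_i,n_j)$ to whichever of $i$ and $j$ has the smaller
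$o$-value (to $i$ if $j=i$). By Lemma~\ref{lem:window}(b), each $h\in N$ is
charged at most $L_h$ times, and each charge is at most $n_h$. Thus
\[
\sum_{i\in N}\ \sum_{j\in N\cap W_i}\min(n_i,n_j)\le\sum_{h\in N}n_hL_h\le\lwf .
\]
Now sum Lemma~\ref{lem:walk} over $i\in N$ and apply Lemma~\ref{lem:anchor}.
\end{proof}

\begin{remark}\label{rem:even}
Both theorems also hold if $\lwf$ chooses and makes its $i$th broadcast at time
$i/s$. Keep $t_i=\lceil i/s\rceil$ and all definitions, so that $F_i$ now
overestimates the flow time of $B_i$. An arrival precedes $i/s$ exactly when it
precedes $t_i$. The only change is to write $j/s$ for $t_j$ in the proof of
Lemma~\ref{lem:greedy}.
\end{remark}

\section{Generalization to Delay-Factor and $L_k$ Norms}\label{sec:general}

Suppose that request $r$ has a deadline $d_r>a_r$, and put $w_r=1/(d_r-a_r)$.
Its \emph{delay factor} after waiting for time $x$ is $\max(1,w_rx)$. Flow time
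is the case $w_r=1$. For $k\ge1$, let $m_r(x)=\max(1,w_rx)^k$ be the cost of
this wait. For its $i$th broadcast, the algorithm $\lf$ of \cite{CIM} picks a
page maximizing $\sum_rm_r(t_i-a_r)$ over its outstanding requests.

In this section $F_i$, $F_i^*$, $\lf$ and $\opt$ denote total $m$-costs, and
$\opt$ is optimal for this cost. Early requests, $D$, $o_i$, $L_i$ and $W_i$ are
defined as before. Lemmas~\ref{lem:window}(b) and~\ref{lem:pair} do not involve
costs and remain valid. Every request $r$ costs $\opt$ at least $m_r(1)$, and a
late request costs $\lf$ no more than it costs $\opt$.

\begin{theorem}
The bounds of Theorems~\ref{thm:four} and~\ref{thm:two} hold for $\lf$ and
average delay factor.
\end{theorem}

\begin{proof}
Here $k=1$. Redefine $n_i$ as the sum of $w_r$ over the early requests of $B_i$.
Since $m_r(x)\ge w_rx$, Lemma~\ref{lem:window}(a) still holds. For $j\le i$ and
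an early $r\in B_i$,
\[
m_r(t_i-a_r)\le w_r(t_j-a_r)^+ +w_r(i-j)/s+m_r(1).
\]
By the rule defining $\lf$, the first terms on the right sum to at most $F_j$.
So Lemma~\ref{lem:greedy} holds as well. Sections~\ref{sec:four}
and~\ref{sec:two} now apply unchanged.
\end{proof}

\begin{theorem}
For $k\ge1$ and $s\ge3(k+1)$, $\lf$ is $O(k)$-competitive for the $L_k$ norm of
delay factor.
\end{theorem}

\begin{proof}
Let $\rho=90(k+1)$ and $\lambda=1-2/s-1/\rho$. With $c=61/90$ we have
$\lambda\ge1-c/(k+1)$, so $\lambda^{-k}\le(1+c/k)^k\le e^c<1.98$.

Let $j$ be assigned to $i\in D$ by Lemma~\ref{lem:pair}, and let $r\in B_i$ be
early, with flow time $x=t_i-a_r\ge L_i$. If $x<\rho$, then
$m_r(x)\le\rho^km_r(1)$. Otherwise $t_i-t_j\le2L_i/s+1\le(1-\lambda)x$. In this
case $r$ is outstanding at broadcast $j$ and has waited at least $\lambda x$, so
$m_r(x)\le\lambda^{-k}m_r(t_j-a_r)$. Summing over $B_i$ and using the rule
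defining $\lf$ gives
\[
F_i\le\rho^kF_i^*+1.98\,F_j .
\]
Average over the two choices of $j$ and sum over $i$, using $F_i\le F_i^*$ for
$i\notin D$. This gives $\lf\le\rho^k\opt+0.99\,\lf$. Hence the ratio of the
$L_k$ norms is at most $100^{1/k}\rho=O(k)$.
\end{proof}

\section{Conclusion}

A greedy choice of anchors, a telescoping sum and a count of overlapping pairs
show that $\lwf$ is $O(1)$-competitive at every fixed speed above $2$. This
matches the lower bound announced in \cite{CIM}, which we have not reproved. We
do not know the right dependence of the ratio on $\eps$ at speed $2+\eps$. It
would also be interesting to extend the argument to pages of different sizes.

\end{document}
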